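\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Sharp $L_p$-Temperedness on Arbitrary Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamber proved that a finite dimensional representation of the Iwahori-Hecke
algebra of an affine building is $p$-tempered exactly when it is weakly
contained in $L_p$ of the building. We prove this for buildings of every
Coxeter type, and also for unitary representations of any dimension.

For thick buildings we find the exact quantitative form of the theorem. The
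largest $L_p$-mass of a normalized matrix coefficient of $L_p$ in a ball of
radius $n$ has order $n^{\kappa_p}$, where $\kappa_p$ is read off the Coxeter
diagram. For $p>2$ it is the flat rank, and for $p=2$ it is the dimension of a
semisimple Lie algebra. The proof rests on a structure theorem for triangles
in buildings.
\end{abstract}

\maketitle

\section{Introduction}

There are two natural ways to say that a finite quotient of a building is an
expander. One may ask that its functions of mean zero decay when they are
lifted to the building and averaged over spheres. Or one may ask that the non
trivial spectrum of each Hecke operator lies in its spectrum on the building.
Kamber \cite{Ka} showed that the two requirements agree for affine buildings.
In this paper we remove the affine hypothesis, and determine the precise rate
of decay that the spectral condition forces.

Let $B$ be a locally finite regular building of type $(W,S)$, with $S$ finite
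and parameter system $(q_s)_{s\in S}$. It is \emph{thick} if all $q_s\ge2$.
We write $B_\phi$ for the set of chambers, $d(C,C')\in W$ for the
$W$-distance and $l(C,C')$ for the gallery distance. There are $q_w$ chambers
at distance $w$ from a given one. The Iwahori-Hecke algebra $H_\phi$ has as a
basis the operators $h_wf(C)=\sum_{d(C,C')=w}f(C')$, and it has the involution
$h_w^*=h_{w^{-1}}$. Throughout, $2\le p<\infty$, $1/p+1/p'=1$ and $n\ge1$.
Unless we say otherwise, the constants in $\lesssim$ and $\asymp$ depend only
on $(W,S)$, $(q_s)$ and $p$.

\begin{defn}
Let $H_\phi$ act by bounded operators on a Banach space $V$. We call $V$
\emph{$p$-tempered} if
\[
\sum_{w\in W}q_w^{1-p}|\langle u,h_wv\rangle|^p e^{-\delta l(w)}<\infty
\qquad\text{for all }u\in V^*,\ v\in V,\ \delta>0 .
\]
We call $V$ \emph{weakly contained} in $L_p(B_\phi)$ if, for each
$h\in H_\phi$, the approximate point spectrum of $h$ on $V$ lies in its
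approximate point spectrum on $L_p(B_\phi)$. The \emph{growth} of $V$ is
\[
E_V(n)=\sup_{\|u\|,\|v\|\le1}\ \sum_{l(w)\le n}q_w^{1-p}|\langle u,h_wv\rangle|^p .
\]
\end{defn}

For finite dimensional $V$ the first two notions are those of \cite{Ka}. The
growth will be governed by the following numbers.

\begin{defn}
For an irreducible $K\subset S$ put $r(K)=\nu(K)=0$ if $W_K$ is finite. If
$W_K$ is affine, let $r(K)=|K|-1$ and let $\nu(K)$ be the number of positive
roots of the associated finite reduced root system. In all other cases put
$r(K)=\nu(K)=1$. For any $J\subset S$, define $r(J)$ and $\nu(J)$ by summing
over the irreducible components. Let
\[
\rk W=\max_{J\subset S}r(J),\qquad \nu_W=\max_{J\subset S}\nu(J),\qquad
\kappa_p=\kappa_p(W)=
\begin{cases}
\max_{J\subset S}\bigl(r(J)+2\nu(J)\bigr)&p=2,\\
\rk W&p>2.
\end{cases}
\]
\end{defn}

By \cite{Kr}, $\rk W$ is the largest rank of a free abelian subgroup of $W$.
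For irreducible affine $W$, $\kappa_2$ is the dimension of the corresponding
simple Lie algebra. The pair $(\rk W,\kappa_2)$ is $(1,3)$ for every infinite
Gromov hyperbolic $W$, and it is $(8,248)$ for type $E_{10}$.

Our main result consists of the next two theorems.

\begin{thm}\label{thm:main}
Let $B$ be any locally finite regular building, and let $V$ be a finite
dimensional or a unitary representation of $H_\phi$. The following are
equivalent:
\begin{enumerate}
\item $V$ is $p$-tempered.
\item $V$ is weakly contained in $L_p(B_\phi)$.
\item The spectral radius of every $h\in H_\phi$ on $V$ is at most its norm
$\|h\|_{L_p}$ on $L_p(B_\phi)$.
\end{enumerate}
If $V$ is unitary, or finite dimensional and irreducible, they are also
equivalent to:
\begin{enumerate}
\item[(4)] $E_V(n)=O(n^{\kappa})$, where $\kappa=\kappa_p$ if $B$ is thick and
$\kappa=\kappa_2$ otherwise.
\end{enumerate}
For unitary $V$ the constant in \textup{(4)} can be taken independent of $V$.
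\end{thm}

\begin{thm}\label{thm:bounds}
Let $B$ be thick. Then
\[
E_{L_p(B_\phi)}(n)\asymp n^{\kappa_p}.
\]
Moreover $\|h_w\|_{L_p}\asymp q_w^{(p-1)/p}$ for $p>2$, and
$\max_{l(w)\le n}q_w^{-1/2}\|h_w\|_{L_2}\asymp n^{\nu_W}$.
\end{thm}

So the exponent in (4) is exactly that of $L_p(B_\phi)$ itself. For $p=2$
this is a unitary representation. For $p>2$ we do not claim that a unitary
representation attains the exponent, and we claim no optimality for buildings
that are not thick.

Let $X=\Gamma\backslash B$, where $\Gamma$ is a torsion free cocompact lattice
of color preserving automorphisms. Following \cite{Ka}, $X$ is an
\emph{$L_p$-expander} if the unitary representation $L_2^0(X_\phi)$, on
functions of mean zero on the chambers, is $p$-tempered.

\begin{cor}\label{cor:exp}
For every Coxeter type, $X$ is an $L_p$-expander if and only if
$L_2^0(X_\phi)$ is weakly contained in $L_p(B_\phi)$. If this holds, $B$ is
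thick and $p>2$, then $h_w$ has norm $\lesssim q_w^{(p-1)/p}$ on
$L_2^0(X_\phi)$.
\end{cor}

The exponents come from the shape of triangles. The \emph{defect} of a chamber
$E$ between $C$ and $C'$ is
\[
\Delta_{C,C'}(E)=l(C,E)+l(E,C')-l(C,C'),
\]
and the defect $\Delta_{C,C'}(R)$ of a residue $R$ is the minimum over its
chambers. Call $J\subset S$ \emph{flat} if each of its irreducible components
$K$ is affine with $r(K)\ge2$. The empty set is flat, and its residues are
single chambers.

\begin{thm}\label{thm:center}
There is a constant $e_0$, depending only on $(W,S)$, with the following
property. For any three chambers $C_1,C_2,C_3$ of a building of type $(W,S)$,
there is a residue $R$ of flat type such that $\Delta_{C_i,C_j}(R)\le e_0$ for
all $i\ne j$.
\end{thm}

\subsection*{Related Works}

The closest work is \cite{Ka}. Its theorem 1.7 is the equivalence of (1) and
(2) for affine $W$ and finite dimensional $V$, and the implication
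$(1)\Rightarrow(2)$ is proved there for finite dimensional $V$ and all $W$. Its
theorem 1.9 gives $\|h_w\|_{L_p}\lesssim(1+l(w))^{\nu_W}q_w^{(p-1)/p}$ for
affine $W$. We take from \cite{Ka} the use of exponential weights and of
biregular graphs. The model for these results is the theorem of Cowling,
Haagerup and Howe \cite{CHH}. For buildings of $p$-adic groups our exponents
are the ones familiar from Macdonald's spherical functions; see also \cite{Pa}
for radial Kunze-Stein estimates on affine buildings. Our contribution is the
non-affine case.

A polynomial bound on $E_{L_2(B_\phi)}$ is a Haagerup inequality \cite{Ha}. It
was proved for Coxeter groups ($q_s=1$) by Chatterji and Ruane \cite{CR}, and
for right-angled Hecke algebras by Caspers, Klisse and Larsen \cite{CKL}.
Okayasu \cite{Ok} and Samei and Wiersma \cite{SW} used such inequalities to
describe $L_p$-representations of groups, and our treatment of unitary $V$ is
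in the same spirit. Reducing a Haagerup inequality to the central part of a
triangle is an idea of Ramagge, Robertson and Steger \cite{RRS}, used by
Dru\c{t}u and Sapir \cite{DrS} for relatively hyperbolic groups. Caprace
\cite{Ca} studied relative hyperbolicity of buildings; theorem
\ref{thm:center} needs no hyperbolicity assumption. Our main external tools
are the bound on the number of folds due to Chen and Hu \cite{CH}, the grid
lemma of Caprace and Marquis \cite{CM}, and Krammer's work on centralizers
\cite{Kr}.

\subsection*{Structure of the Work}

Part 1 is geometric. Sections \ref{sec:walls} and \ref{sec:folds} deal with
walls and folded galleries. Section \ref{sec:count} counts the residues close
to one side of a triangle, and section \ref{sec:center} proves theorem
\ref{thm:center}. Part 2 is analytic. Theorem \ref{thm:bounds} is proved in
sections \ref{sec:upper} and \ref{sec:lower}, and theorem \ref{thm:main} in
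section \ref{sec:main}.

\part{The Geometry of Triangles}

\section{Walls and Residues}\label{sec:walls}

We use \cite{AB} for standard facts. Every chamber $C$ has a projection
$\bar C$ to a residue $R$, and $d(C,E)=d(C,\bar C)d(\bar C,E)$ for $E\in R$,
with the lengths adding up. Hence
\begin{equation}\label{eq:gate}
\begin{aligned}
\Delta_{C,C'}(R)&=l(C,\bar C)+l(\bar C,\bar C')+l(\bar C',C')-l(C,C'),\\
\Delta_{C,C'}(E)&=\Delta_{C,C'}(R)+\Delta_{\bar C,\bar C'}(E)\qquad(E\in R).
\end{aligned}
\end{equation}

Regard $W$ as a thin building, and identify each reflection with its wall. Let
$N(w)$ be the set of the $l(w)$ walls separating $1$ from $w$. We call $u$ a
\emph{prefix} of $w$ if $N(u)\subset N(w)$. In $W$, the defect
$\Delta_{x,y}(v)$ is twice the number of walls separating $v$ from both $x$
and $y$. In particular $\Delta_{1,x}(v)=2|N(v)\setminus N(x)|$.

Two distinct walls \emph{cross} if their product has finite order, and are
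\emph{parallel} otherwise. Write $t<t'$ if the side of $t'$ not containing $1$
is strictly contained in the side of $t$ not containing $1$. Each $N(w)$ is
downward closed, so a wall has finitely many walls below it. Two walls of
$N(w)$ are parallel exactly when they are comparable.

The \emph{parabolic subgroups} are the groups $gW_Jg^{-1}$. The walls in
$gW_Jg^{-1}$ are those having chambers of $gW_J$ on both sides, and none of
them separates a chamber from its projection to $gW_J$. Every $A\subset W$
lies in a smallest parabolic subgroup $\Pc(A)$, and chains of parabolic
subgroups have bounded length. Let $W^J$ be the set of shortest elements of
the cosets $gW_J$, and $J^\perp$ the set of $s\in S\setminus J$ commuting with
all of $J$. We will use the following known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{NR})} There is $D\ge1$ such that every set of pairwise
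crossing walls has at most $D$ elements.
\item \textup{(\cite{BH})} Only finitely many walls are minimal for $<$.
\item \textup{(\cite{De}, \cite[section 3.1]{Kr})} If $W_K$ is infinite and
irreducible, its normalizer is $W_K\times W_{K^\perp}$ and its centralizer is
$W_{K^\perp}$.
\item \textup{(\cite[corollary 6.3.10]{Kr})} If $W$ is infinite, irreducible
and not affine, and $\Pc(w)=W$, then $\langle w\rangle$ has finite index in
the centralizer of $w$.
\item \textup{(Grid lemma, \cite[lemma 2.8]{CM})} There is $L$ with the
following property. Let $t_0<\dots<t_a$ and $\sigma_0<\dots<\sigma_b$, with
$a,b>2L$, and let every $t_i$ cross every $\sigma_j$. Then either
$\Pc(t_0,\dots,t_a)$ is irreducible affine and contains
$\sigma_L,\dots,\sigma_{b-L}$, or these reflections centralize
$\Pc(t_L,\dots,t_{a-L})$.
\item \textup{(\cite[lemma 2]{DyS})} Given $m$, if $l(v)$ is large enough then
there is $s\in S$ that lies in $N(u)$ for all $u$ within distance $m$ of $v$.
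\end{enumerate}
\end{thm}

By (1) and Dilworth's theorem, each $N(w)$ is a disjoint union of $D$ chains.
If $W$ is irreducible affine one can take $D=\nu(S)$, the number of directions
of walls.

\begin{lem}\label{lem:near}
There is a constant $c_0$ such that, for all $v,x\in W$, some prefix of $x$ is
within distance $c_0|N(v)\setminus N(x)|$ of $v$.
\end{lem}

\begin{proof}
Let $c_0$ bound the lengths of the reflections in minimal walls. If
$\Delta_{1,x}(v)>0$, then $N(v^{-1})\cap N(v^{-1}x)$ is non empty and downward
closed, so it contains a minimal wall $t$. Then $l(tv^{-1})<l(v^{-1})$ and
$l(tv^{-1}x)<l(v^{-1}x)$. Replacing $v$ by $vt$ therefore lowers the defect by
at least $2$. Repeat.
\end{proof}

\section{Folded Galleries}\label{sec:folds}

Put $T_w=q_w^{-1/2}h_w$ and $\xi_s=q_s^{1/2}-q_s^{-1/2}\ge0$. Then
$T_xT_s=T_{xs}$ if $l(xs)>l(x)$, and $T_xT_s=T_{xs}+\xi_sT_x$ otherwise.

Let $y=s_1\cdots s_m$ be a reduced word, $x\in W$ and
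$I\subset\{1,\dots,m\}$. Put $z_0=x$, and let $z_i=z_{i-1}$ for $i\in I$ and
$z_i=z_{i-1}s_i$ for $i\notin I$. The steps in $I$ are \emph{folds}. Each
other step goes \emph{up} or \emph{down}, according to the change in length.
We call $I$ \emph{admissible for $x$} if $l(z_{i-1}s_i)<l(z_{i-1})$ for all
$i\in I$. Let $y_I$ be the product of the letters outside $I$. Then
\begin{equation}\label{eq:expand}
T_xT_y=\sum_{I\text{ admissible for }x}\Bigl(\prod_{i\in I}\xi_{s_i}\Bigr)T_{xy_I}.
\end{equation}

\begin{thm}[{Chen and Hu, \cite[theorem 1.4]{CH}}]\label{thm:CH}
If $I$ is admissible, then there exist $|I|$ pairwise crossing walls. Hence
$|I|\le D$.
\end{thm}

Let $\tau(x_1,x_2,x_3)\ge0$ be the coefficient of $T_{x_3^{-1}}$ in
$T_{x_1}T_{x_2}$. This is the standard trace of $T_{x_1}T_{x_2}T_{x_3}$, so it
is invariant under cyclic permutations and equals
$\tau(x_2^{-1},x_1^{-1},x_3^{-1})$. Indices of triangles are taken modulo $3$.
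For a fixed chamber $C_1$,
\begin{equation}\label{eq:triangles}
\#\{(C_2,C_3):d(C_i,C_{i+1})=x_i\text{ for all }i\}
=(q_{x_1}q_{x_2}q_{x_3})^{1/2}\,\tau(x_1,x_2,x_3).
\end{equation}
The \emph{excess} of the triple is $\ex=l(x_1)+l(x_2)-l(x_3)$.

\begin{lem}\label{lem:folds}
\leavevmode
\begin{enumerate}
\item Fix two of $x_1,x_2,x_3$, one of them of length at most $n$. The sum of
$\tau$ over the third is $\lesssim n^D$.
\item If $\tau(x_1,x_2,x_3)\ne0$, then
$\Delta_{1,x_3^{-1}}(x_1)\le\ex$ and
$(\max q_s)^{-\ex}\le q_{x_3}/(q_{x_1}q_{x_2})\le(\min q_s)^{-\ex}$.
\item Fix two of $x_1,x_2,x_3$. The number of values of the third with
$\tau\ne0$ and $\ex\le e$, and the sum of $\tau$ over them, are
$\lesssim(1+e)^D$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq:expand} to $x=x_1$ and $y=x_2$. The relation
$x_1(x_2)_Ix_3=1$ shows that $x_2$, $I$ and either one of $x_1,x_3$ determine
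the other. Together with theorem \ref{thm:CH} and cyclic symmetry this gives
(1).

A step of type $s$ contributes $0$, $1$ or $2$ to the excess when it is an up
step, a fold or a down step. It contributes the factor $1$, $q_s^{-1}$ or
$q_s^{-2}$ to $q_{x_3}/(q_{x_1}q_{x_2})$. Also $l((x_2)_I)\le l(x_2)$. This
proves (2).

For (3) we may assume, by the second symmetry of $\tau$, that $x_2$ is one of
the fixed entries. It is enough to show that $I$ lies in a family of
$\lesssim(1+e)^D$ sets depending only on $x_2$ and $e$. Let $i\in I$, and let
$a$ be the preceding fold, or $0$ if there is none. For $b>a$ let
$t_b=s_{a+1}\cdots s_b\cdots s_{a+1}$; these are the walls of
$N(s_{a+1}\cdots s_m)$. For $a<b\le i$ we have $l(z_{b-1}s_b)<l(z_{b-1})$ if
and only if $t_b\in N(z_a^{-1})$. In particular $t_i\in N(z_a^{-1})$. A wall
below $t_i$ therefore lies in $N(z_a^{-1})$ and equals $t_b$ for some
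$a<b<i$, so it gives a down step. Thus there are at most $e$ walls below
$t_i$. As $N(s_{a+1}\cdots s_m)$ is a union of $D$ chains, there are at most
$D(e+1)$ choices of $i$ given $a$. Finally, $|I|\le D$.
\end{proof}

\section{Counting Along a Side}\label{sec:count}

In this section the constants may also depend on the integer $e\ge0$.

\begin{prop}\label{prop:interval}
Let $x\in W$, $J\subset S$, and let $R$ be a left coset of $W_J$. The number
of $v\in R$ with $l(v)\le n$ and $\Delta_{1,x}(v)\le e$ is
$\lesssim n^{\rk W_J}$.
\end{prop}

\begin{proof}
We use induction on $|S|$. By \eqref{eq:gate} we may replace $1$ and $x$ by
their projections to $R$, so the case $J\ne S$ follows from the induction
hypothesis. Let $J=S$. By lemma \ref{lem:near} it is enough to count the
prefixes $u$ of $x$ with $D<l(u)\le n$.

Split $N(x)$ into $D$ chains. The set $N(u)$ meets each chain in an initial
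segment, which a minimal gallery from $1$ to $u$ crosses in increasing order.
So the last $D+1$ walls crossed by this gallery include two consecutive walls
$t<t'$ of one chain. They are among the first $n$ walls of that chain, so
there are at most $Dn$ possible pairs $(t,t')$. The reflections
$\sigma=u^{-1}tu$ and $\sigma'=u^{-1}t'u$ have length at most $2D+1$, so they
range over a fixed finite set. It remains to show that
$\lesssim n^{\rk W-1}$ prefixes $u$ give the same $(t,t',\sigma,\sigma')$. If
$u_0$ is one of them, then $u_0^{-1}u$ centralizes $\sigma$ and $\sigma'$.

Write $\Pc(\sigma,\sigma')=gW_Kg^{-1}$, with $g$ depending only on
$\sigma,\sigma'$. Since $\sigma\sigma'$ has infinite order, $W_K$ is infinite
and irreducible. By theorem \ref{thm:known}(3), the centralizer of
$\{\sigma,\sigma'\}$ is $g(Z\times W_{K^\perp})g^{-1}$ for a subgroup $Z$ of
$W_K$. We claim that $Z$ has $\lesssim n^{r(K)-1}$ elements of length at most
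$n$. If $W_K$ is affine, this holds because $Z$ preserves a hyperplane in a
Euclidean space of dimension $r(K)$. Suppose $W_K$ is not affine. Every orbit
of $\langle\sigma\sigma'\rangle$ meets both sides of $\sigma$ and both sides
of $\sigma'$. So a parabolic subgroup containing $\sigma\sigma'$ contains
$\sigma$ and $\sigma'$, and $\Pc(\sigma\sigma')=gW_Kg^{-1}$. The group
$gZg^{-1}$ centralizes $\sigma\sigma'$ and meets
$\langle\sigma\sigma'\rangle$ trivially, so it is finite by theorem
\ref{thm:known}(4). This proves the claim.

Now $ug\in u_0gZW_{K^\perp}$ and $l((u_0g)^{-1}ug)\lesssim n$. So $ug$ lies
in one of $\lesssim n^{r(K)-1}$ cosets of $W_{K^\perp}$. Also
$\Delta_{1,x}(ug)\le2l(g)$, so each of these cosets contains
$\lesssim n^{\rk W_{K^\perp}}$ of the elements $ug$. Since
$r(K)+\rk W_{K^\perp}\le\rk W$, we are done.
\end{proof}

\begin{defn}
Let $J$ be flat, with components $J_1,\dots,J_k$, and write
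$y^{(j)}\in W_{J_j}$ for the components of $y\in W_J$. A
\emph{$(J,e)$-factorization} of $x\in W$ is a triple
$(\alpha,y,\beta)\in W^J\times W_J\times W^J$ such that $T_x$ appears in
$T_\alpha T_yT_{\beta^{-1}}$, and
\[
l(\alpha)+l(y)+l(\beta)\le l(x)+e,\qquad l(y^{(j)})\ge e+2D\ \text{ for all }j.
\]
\end{defn}

\begin{prop}\label{prop:fact}
The $(J,e)$-factorizations have the following properties.
\begin{enumerate}
\item A triple $(\alpha,y,\beta)$ is a factorization of $\lesssim1$ elements
$x$, and these satisfy $q_x\asymp q_\alpha q_yq_\beta$. An element $x$ has
$\lesssim1$ factorizations with a given $\alpha$, or with a given $\beta$.
\item Let $1\le m_j\le n$. The number of factorizations of $x$ with
$\min(l(\alpha),l(\beta))\le n$ and $l(y^{(j)})\ge m_j$ for all $j$ is
\[
\lesssim n^{\rk W_{J^\perp}}\prod_{j=1}^k\frac n{m_j}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Since
$T_\alpha T_yT_{\beta^{-1}}=T_{\alpha y}T_{\beta^{-1}}=T_\alpha T_{y\beta^{-1}}$,
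the triples $(\alpha y,\beta^{-1},x^{-1})$ and $(\alpha,y\beta^{-1},x^{-1})$
have $\tau\ne0$ and excess at most $e$. The products $\alpha y$ and
$y\beta^{-1}$ determine their factors. So lemma \ref{lem:folds} gives (1), and
also $|N(\alpha y)\setminus N(x)|\le e/2$.

For (2), note that $(\beta,y^{-1},\alpha)$ is a factorization of $x^{-1}$. By
(1) it is therefore enough to count the $\alpha$ of length at most $n$ that
occur. Put $P_j=\alpha W_{J_j}\alpha^{-1}$ and $m_j'=\max(m_j,e+2D)$. Let $z$
be a prefix of $y$ with $l(z^{(j)})=m_j'$ for all $j$. Then
$l(\alpha z)\lesssim n$, and the set
\[
M_j=N(\alpha z)\cap N(x)\cap P_j
\]
has at least $m_j'-e/2$ elements.

Split $N(x)$ into $D$ chains. If $t<t'<t''$ and $t,t''\in P_j$, then
$\alpha W_{J_j}$ meets both sides of $t'$, so $t'\in P_j$. Hence $M_j$ meets
each chain in a set of consecutive walls. It thus contains at least
$m_j'-e/2-D\ge m_j/2$ pairs of consecutive walls. These are among the first
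$l(\alpha z)$ walls of their chains, so they belong to a set of $\lesssim n$
pairs that does not depend on $\alpha$. Each such pair has parabolic closure
$P_j$, because the proper parabolic subgroups of $P_j$ are finite. So there
are $\lesssim n/m_j$ possibilities for $P_j$.

By theorem \ref{thm:known}(3), the groups $P_1,\dots,P_k$ determine the coset
$\alpha(W_J\times W_{J^\perp})$. If $g$ is its shortest element, then
$\alpha\in gW_{J^\perp}$, as $\alpha\in W^J$. Also
$\Delta_{1,x}(\alpha)\le e$, as $N(\alpha)\subset N(\alpha y)$. Proposition
\ref{prop:interval} leaves $\lesssim n^{\rk W_{J^\perp}}$ choices of $\alpha$.
\end{proof}

\section{The Center of a Triangle}\label{sec:center}

Call a residue an \emph{$e$-center} of $(C_1,C_2,C_3)$ if its three defects
are at most $e$. The main step is the following.

\begin{prop}\label{prop:proper}
Let $W$ be infinite, irreducible and not affine. There is $e$ such that every
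triple of chambers, in every building of type $(W,S)$, has an $e$-center of
some type $J\ne S$.
\end{prop}

\begin{proof}
Suppose not. For each $e$ choose a triple $(C_1,C_2,C_3)$ without such an
$e$-center, of the smallest possible perimeter. We omit $e$ from the notation,
and ``bounded'' means bounded along the sequence. We have
$l(C_1,C_2)\to\infty$, since the chamber $C_1$ is a $2l(C_1,C_2)$-center.
Moreover,
\begin{equation}\label{eq:prim}
\text{no neighbor of $C_1$ is closer than $C_1$ to both $C_2$ and $C_3$.}
\end{equation}
Indeed, for such a neighbor $C_1'$, every $e$-center of $(C_1',C_2,C_3)$ is an
$e$-center of $(C_1,C_2,C_3)$.

Let $\rho(C)=d(C_1,C)$, and fix a minimal gallery $\gamma$ from $C_2$ to
$C_3$. Two distinct $s$-adjacent chambers can have the same image $w$ only if
$l(ws)<l(w)$. So the steps of $\gamma$ on which $\rho$ is constant form an
admissible set. By theorem \ref{thm:CH}, removing them cuts $\gamma$ into
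$k\le D+1$ pieces. The $i$-th piece is mapped to a minimal gallery of $W$,
from $w_{i-1}$ to $w_i$ say, where $w_0=\rho(C_2)$. On the union of $C_1$ and
one piece, $\rho$ preserves $W$-distances. By \cite[theorem 3.6]{Ro} this
union lies in an apartment, which $\rho$ identifies with $W$.

Pass to a subsequence along which $k$ is constant, each $N(w_i)$ converges
pointwise to a set of walls $N_i$, and minimal galleries from $1$ to $w_0$
converge to an infinite gallery $u_0,u_1,\dots$. Let $P=gW_Kg^{-1}$, with
$g\in W^K$, be minimal among the parabolic subgroups for which
\[
M=P\cap\bigcup\nolimits_jN(u_j)
\]
is infinite. Then $M\subset N_0$, the group $W_K$ is infinite and irreducible,
and every infinite subset of $M$ has parabolic closure $P$.

\smallskip
\emph{Case 1: some $M\setminus N_i$ is infinite.} Take the least such $i$.
Then $i\ge1$ and $(M\cap N_{i-1})\setminus N_i$ is infinite. By theorem
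\ref{thm:known}(1) and Ramsey's theorem, this set contains an infinite chain
$t_0<t_1<\cdots$. Fix $a>2L$ with $\Pc(t_L,\dots,t_{a-L})=P$. Far enough along
the sequence, $t_0,\dots,t_a$ lie in $N(w_{i-1})\setminus N(w_i)$. Put
$J=K\cup K^\perp$ if $W_K$ is affine, and $J=K^\perp$ otherwise. Since $W$ is
irreducible and not affine, $J\ne S$.

Let $Y=N(w_{i-1})\cap N(w_i)$. No wall of $Y$ is above one of
$t_0,\dots,t_a$, because $N(w_i)$ is downward closed. All these walls lie in
$N(w_{i-1})$, so every wall of $Y$ that is not below $t_a$ crosses each of
$t_0,\dots,t_a$. Split the walls of $Y$ that are not below $t_a$ into $D$
chains. By the grid lemma, all but at most $2L+1$ walls of each chain lie in
$gW_Jg^{-1}$. Hence $|Y\setminus gW_Jg^{-1}|$ is bounded.

Let $v$ be the projection of $w_i$ to $gW_J$. A wall separating $v$ from both
$w_{i-1}$ and $w_i$ is not in $gW_Jg^{-1}$, so it also separates $g$ from
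both. It therefore lies in $N(g)$ or in $Y\setminus gW_Jg^{-1}$. Thus
$\Delta_{w_{i-1},w_i}(v)$ is bounded. Lift $g$ and $v$ to the apartment
containing $C_1$ and the $i$-th piece. The lifts lie in one residue $R$ of
type $J$. The lift of $v$ has bounded defect between the ends of the piece,
and hence between $C_2$ and $C_3$. The lift of $g$ is at distance $l(g)$ from
$C_1$, so it has defect at most $2l(g)$ for the other two sides. For large
$e$, then, $R$ is an $e$-center, a contradiction.

\smallskip
\emph{Case 2: the set $Z=N(g)\cup\bigcup_i(M\setminus N_i)$ is finite.} The
projection $v_j$ of $u_j$ to $gW_K$ has $N(v_j)=N(g)\cup(N(u_j)\cap P)$. So
$N(v_j)\subset N(g)\cup M$ and $l(v_j)\to\infty$. By theorem
\ref{thm:known}(6) we can fix $v=v_j$ and $s\in S$ such that $s\in N(u)$ for
all $u$ within distance $c_0(|Z|+1)$ of $v$.

Far enough along the sequence, $N(v)\setminus Z$ lies in every $N(w_i)$. It
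then lies in $N(w)$ for every $w\in\rho(\gamma)$, since $w$ is on a minimal
gallery between two of the $w_i$. So if $w$ is in $\rho(\gamma)$ or adjacent
to it, then $|N(v)\setminus N(w)|\le|Z|+1$, and lemma \ref{lem:near} gives
$s\in N(w)$.

If $s\in N(\rho(C))$, there is a unique $s$-neighbor $C^s$ of $C_1$ that is
closer to $C$ than $C_1$ is. Let $C,C'$ be consecutive chambers of $\gamma$,
and let $E$ be the projection of $C_1$ to their common panel. Then $\rho(E)$
is equal or adjacent to $\rho(C)$, so $E^s$ is defined. As $E$ lies on minimal
galleries from $C_1$ to $C$ and to $C'$, we get $C^s=E^s=(C')^s$. Hence
$C_2^s=C_3^s$, contradicting \eqref{eq:prim}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:center}]
We use induction on $|S|$. If $W$ is finite, take any chamber. If $W$ is
reducible, the building is a product and defects add over the factors, so we
take a product of centers. If $W$ is infinite dihedral, the chambers are the
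edges of a tree. Some vertex lies on all three sides, and any edge containing
it is a $2$-center. If $W$ is any other irreducible affine group, take the
whole building. In the remaining case, proposition \ref{prop:proper} gives a
center $R'$ of proper type. Apply the induction hypothesis to the projections
of $C_1,C_2,C_3$ to the building $R'$. By \eqref{eq:gate} the two bounds on
the defects add up.
\end{proof}

The theorem has the following consequence for the structure constants.

\begin{cor}\label{cor:tau}
There is a finite set of pairs $(J,e)$, with $J$ flat, such that for all
$x_1,x_2,x_3\in W$
\[
\tau(x_1,x_2,x_3)\lesssim\sum_{(J,e)}\ \sum_{(\alpha_i,y_i)}\tau(y_1,y_2,y_3).
\]
The inner sum is over all $(\alpha_i,y_i)_{i=1,2,3}$ such that
$(\alpha_i,y_i,\alpha_{i+1})$ is a $(J,e)$-factorization of $x_i$ for each $i$.
\end{cor}

\begin{proof}
Take a triangle counted in \eqref{eq:triangles}. Let $R$ be an $e$-center of
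flat type $J$, starting with $e=e_0$. Let $\bar C_i$ be the projections to
$R$, and put $\alpha_i=d(C_i,\bar C_i)\in W^J$ and
$y_i=d(\bar C_i,\bar C_{i+1})\in W_J$. Suppose that $l(y_i^{(j)})<e+2D$ for
some $i,j$. Then replace $R$ by the residue of type $J\setminus J_j$ through
$\bar C_i$. By \eqref{eq:gate} this is a $(3e+4D)$-center, and we replace $e$
by $3e+4D$. After at most $|S|$ such steps, each
$(\alpha_i,y_i,\alpha_{i+1})$ is a $(J,e)$-factorization of $x_i$.

To count the triangles with given $(\alpha_i,y_i)$, choose first $\bar C_1$,
then $(\bar C_2,\bar C_3)$, and then $C_2$ and $C_3$. There are at most
$\tau(y_1,y_2,y_3)\prod_iq_{\alpha_i}q_{y_i}^{1/2}$ choices. By proposition
\ref{prop:fact}(1), the product is $\asymp(q_{x_1}q_{x_2}q_{x_3})^{1/2}$. Now
use \eqref{eq:triangles}.
\end{proof}

\part{Operators and Representations}

\section{Upper Bounds on Hecke Operators}\label{sec:upper}

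For a finitely supported $a:W\to\mathbb C$ put
$h_a=\sum_wa(w)q_w^{-1/p'}h_w$. The duality of $\ell_p$ and $\ell_{p'}$ gives,
for every representation $V$,
\begin{equation}\label{eq:dual}
E_V(n)^{1/p}=\sup\{\|h_a\|_V:\ \|a\|_{p'}\le1,\ a(w)=0\text{ for }l(w)>n\}.
\end{equation}
Put $\theta=\frac12-\frac1p$ and $(p_1,p_2,p_3)=(p',p',p)$. For functions
$a_i\ge0$ on $W$ define
\[
\Lambda(a_1,a_2,a_3)=\sum_{x_1,x_2,x_3}\tau_p(x_1,x_2,x_3)\prod_ia_i(x_i),
\qquad
\tau_p=\Bigl(\frac{q_{x_3}}{q_{x_1}q_{x_2}}\Bigr)^{\theta}\tau .
\]
The \emph{norm} of such a trilinear form is its supremum over
$\|a_i\|_{p_i}\le1$.

\begin{lem}\label{lem:radial}
We have $\|h_a\|_{L_p}\le\sup\Lambda(a_1,|a|,a_3)$, where the supremum is over
$\|a_1\|_{p'},\|a_3\|_p\le1$. Equality holds if $a\ge0$.
\end{lem}

\begin{proof}
Fix a chamber $C_0$ and let $S_x=\{C:d(C_0,C)=x\}$. Join $C\in S_x$ to
$C'\in S_z$ if $d(C,C')=w$. This bipartite graph is biregular, since its
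degrees are structure constants of $H_\phi$. It has
$\eta=(q_xq_wq_z)^{1/2}\tau(x,w,z^{-1})$ edges. By H\"older's inequality,
\[
q_w^{-1/p'}\sum_{\text{edges}}|f_1(C)f_3(C')|
\le\eta\,(q_wq_x)^{-1/p'}q_z^{-1/p}\,\|f_1|_{S_x}\|_{p'}\|f_3|_{S_z}\|_p ,
\]
and the coefficient on the right equals $\tau_p(x,w,z^{-1})$. Multiply by
$|a(w)|$ and sum over $x,w,z$. Nothing is lost when $a\ge0$ and
$f_1,f_3\ge0$ are constant on each $S_x$.
\end{proof}

For the rest of this section we assume that $p=2$ or that $B$ is thick. If
$p>2$, lemma \ref{lem:folds}(2) gives $\tau_p\le2^{-\theta\ex}\tau$ with
$\theta>0$. Lemma \ref{lem:folds}(3) then shows that
\begin{equation}\label{eq:schur}
\text{for $p>2$, the sum of $\tau_p$ over any one variable is $\lesssim1$.}
\end{equation}
By the Schur test, $\|h_w\|_{L_p}\lesssim q_w^{1/p'}$ for $p>2$.

\begin{lem}\label{lem:affine}
Let $W$ be irreducible affine and $m\ge1$. The part of $\Lambda$ where
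$\min_il(x_i)\le m$ has norm $\lesssim m^{\kappa_p/p}$.
\end{lem}

\begin{proof}
Write $r=r(S)$ and $\nu=\nu(S)$. There are $\lesssim m^r$ elements of length
at most $m$. We bound the part where $l(x_i)\le m$ separately for each $i$.

Let $p=2$. By lemma \ref{lem:folds}(1) with $D=\nu$ and the Schur test, each
$x_i$ gives a bilinear form of norm $\lesssim m^\nu$ in the other two
variables. Also $\sum_{l(x)\le m}a_i(x)\lesssim m^{r/2}\|a_i\|_2$.

Let $p>2$. For $i=1,2$ argue in the same way, with \eqref{eq:schur} and
$\sum_{l(x)\le m}a_i(x)\lesssim m^{r/p}\|a_i\|_{p'}$. For $i=3$, a triple of
excess $e$ has $l(x_1)\le m+e$. So for fixed $x_3$,
\[
\sum_{x_1,x_2}\tau_p\lesssim\sum_{e\ge0}2^{-\theta e}(1+e)^D(m+e)^r\lesssim m^r .
\]
By H\"older's inequality and \eqref{eq:schur}, this part of the form is at
most
\[
\Bigl(\sum\tau_p\,a_1(x_1)^{p'}a_2(x_2)^{p'}\Bigr)^{1/p'}
\Bigl(\sum\tau_p\,a_3(x_3)^p\Bigr)^{1/p}\lesssim m^{r/p}\prod_i\|a_i\|_{p_i}.
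\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
We have $E_{L_p(B_\phi)}(n)\lesssim n^{\kappa_p}$.
\end{prop}

\begin{proof}
Let $\|a_i\|_{p_i}\le1$, with $a_2$ supported on elements of length at most
$n$. By \eqref{eq:dual} and lemma \ref{lem:radial} we must show that
$\Lambda(a_1,a_2,a_3)\lesssim n^{\kappa_p/p}$. In corollary \ref{cor:tau} we
have $q_{x_i}\asymp q_{\alpha_i}q_{y_i}q_{\alpha_{i+1}}$, and therefore
\[
\tau_p(x_1,x_2,x_3)\lesssim\sum_{(J,e)}\sum_{(\alpha_i,y_i)}
q_{\alpha_2}^{-2\theta}\,\tau_p(y_1,y_2,y_3).
\]
Insert this in $\Lambda$ and fix $(J,e)$. Since $l(x_2)\le n$, the elements
$\alpha_2,y_2,\alpha_3$ have length at most $n+e$. Split the sum according to
the powers of two $m_j\le n+e$ for which
\[
m_j\le\min_il(y_i^{(j)})<2m_j ,
\]
and call the resulting piece $\Lambda_m$.

Let $A_i(\alpha_i,y_i,\alpha_{i+1})$ be the sum of $a_i(x)$ over the $x$
having this factorization, multiplied by $q_{\alpha_2}^{-\theta}$ when
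$i=1,2$. We set it to zero if some $l(y_i^{(j)})<m_j$, or if $\alpha_2$ or
$\alpha_3$ is among its arguments and has length greater than $n+e$. Let
$\bar A_i(\alpha_i,\alpha_{i+1})$ be its $\ell_{p_i}$-norm in the variable
$y_i$.

On $W_J$ the kernel $\tau_p$ is the product of the kernels of the components.
Apply lemma \ref{lem:affine} to one component at a time, with the other
coordinates fixed. With $\kappa^{(j)}=\kappa_p(W_{J_j})$ we get
\begin{align*}
\Lambda_m&\lesssim\prod_jm_j^{\kappa^{(j)}/p}\sum_{\alpha_1,\alpha_2,\alpha_3}
\bar A_1(\alpha_1,\alpha_2)\bar A_2(\alpha_2,\alpha_3)\bar A_3(\alpha_3,\alpha_1)\\
&\le\prod_jm_j^{\kappa^{(j)}/p}\prod_i\|A_i\|_{p_i}.
\end{align*}
The last step uses the Cauchy-Schwarz inequality in $\alpha_2$, the bound
$\|\cdot\|_2\le\|\cdot\|_{p'}$, and H\"older's inequality in
$(\alpha_1,\alpha_3)$.

Each $A_i$ has $\alpha_2$ or $\alpha_3$ among its arguments. So proposition
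\ref{prop:fact} gives
\[
\|A_i\|_{p_i}^{p_i}\lesssim Q:=n^{\rk W_{J^\perp}}\prod_j\frac n{m_j}.
\]
For $p>2$ and $i=1,2$ more is true. By the same proposition, the number of
factorizations of $x_i$ with $l(\alpha_2)\le t$ is bounded by a polynomial in
$t$, while $q_{\alpha_2}^{-\theta}\le2^{-\theta l(\alpha_2)}$. Hence
$\|A_1\|_{p'},\|A_2\|_{p'}\lesssim1$. Put $b=3$ if $p=2$ and $b=1$ if $p>2$.
In both cases $\prod_i\|A_i\|_{p_i}\lesssim Q^{b/p}$, and so
\[
\Lambda_m\lesssim\Bigl(n^{b\rk W_{J^\perp}}\prod_jn^b\,m_j^{\kappa^{(j)}-b}\Bigr)^{1/p}.
\]
Since $r(J_j)\ge2$ we have $\kappa^{(j)}>b$, so the sums over the $m_j$ are
geometric. They give $\sum_m\Lambda_m\lesssim n^{\lambda/p}$, where
$\lambda=b\rk W_{J^\perp}+\sum_j\kappa^{(j)}$. Choose $J'\subset J^\perp$
with $r(J')=\rk W_{J^\perp}$. As $\nu(J')\ge r(J')$, the subset $J\cup J'$
shows that $\lambda\le\kappa_p$.
\end{proof}

\begin{prop}\label{prop:single}
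If $l(w)\le n$, then $\|T_w\|_{L_2}\lesssim n^{\nu_W}$.
\end{prop}

\begin{proof}
Take $p=2$, let $a_2$ be the indicator function of $w$, and insert corollary
\ref{cor:tau} in $\Lambda$. Fix $(J,e)$ and a factorization
$(\alpha_2,y_2,\alpha_3)$ of $w$. The kernel $\tau(\cdot,y_2,\cdot)$ on $W_J$
has row and column sums $\lesssim\prod_jl(y_2^{(j)})^{\nu(J_j)}$, by lemma
\ref{lem:folds}(1) in each component. Apply the Schur test in $(y_1,y_3)$, the
Cauchy-Schwarz inequality in $\alpha_1$, and proposition \ref{prop:fact}(1).
This shows that the fixed factorization contributes
$\lesssim\prod_jl(y_2^{(j)})^{\nu(J_j)}\|a_1\|_2\|a_3\|_2$.

Group the factorizations by the powers of two with
$m_j\le l(y_2^{(j)})<2m_j$, and count them by proposition \ref{prop:fact}(2).
As $\nu(J_j)>1$, the total is
$\lesssim n^{\nu(J)+\rk W_{J^\perp}}\|a_1\|_2\|a_3\|_2$. The exponent is at
most $\nu_W$.
\end{proof}

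\section{Lower Bounds}\label{sec:lower}

In this section $B$ is thick, so all $\xi_s>0$.

\begin{lem}\label{lem:lower}
Let $W$ be infinite and irreducible, $r=r(S)$ and $\nu=\nu(S)$. For large $n$
there is a set $Y$ of $\lesssim n^r$ elements, all of length $\lesssim n$,
such that $\Lambda(1_Y,1_Y,1_Y)\gtrsim n^{2r}$ if $p>2$, and
$\Lambda(1_Y,1_Y,1_Y)\gtrsim n^{2r+\nu}$ if $p=2$.
\end{lem}

\begin{proof}
Note that $\tau_p(x,y,(xy)^{-1})=1$ whenever $l(xy)=l(x)+l(y)$.

Suppose first that $W$ is not affine, so $r=\nu=1$. A Coxeter element $w$
satisfies $l(w^j)=j\,l(w)$ for all $j\ge0$ \cite{Sp}. So for $p>2$ we can take
$Y=\{w^j:|j|\le2n\}$. For $p=2$, let $W'$ be the infinite dihedral group
generated by two parallel walls, which exist by theorem \ref{thm:known}(1).
Its walls cut $W$ into strips. Let $\sigma,\sigma'$ be the two that bound the
strip containing $1$, and let $Y$ consist of the alternating words in
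$\sigma,\sigma'$ with at most $4n$ letters. Let $x,y$ be such words, beginning
with $\sigma$ and having between $n$ and $2n$ letters. Then $N(x)\cap N(y)$
contains at least $n$ walls $t$ of $W'$. A single fold at $t$ is admissible in
$T_{x^{-1}}T_y$, and it produces $T_{x^{-1}ty}$, with $x^{-1}ty\in Y=Y^{-1}$.
Hence $\Lambda(1_Y,1_Y,1_Y)\gtrsim n^3$.

Now let $W$ be affine, and let $Y$ be the ball of radius $cn$ for a large
constant $c$. Realize the walls as the hyperplanes
$\langle\alpha,\cdot\rangle=j$, with $\alpha$ a positive root and
$j\in\mathbb Z$, and the chamber $1$ as the fundamental alcove. Lengths add on
dominant translations, which settles $p>2$.

Let $p=2$. There are $\gtrsim n^r$ alcoves $x$ of length $\lesssim n$ in the
dominant sector, at Euclidean distance at least $n$ from its boundary. For a
small fixed $\epsilon>0$, there are $\gtrsim n^r$ translations $t_\mu\in W$
with $|\mu|\le n/2$ and $\langle\alpha,\mu\rangle\le-\epsilon n$ for all
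positive roots $\alpha$. Put $y=x^{-1}t_\mu x$. A segment with velocity $\mu$,
starting at a generic point of $x$ and run for unit time, gives a reduced word
for $y$. It is enough to find $\gtrsim n^\nu$ subsets of this word that are
admissible for $x$.

A fold amounts to reflecting the rest of the path in the wall it has reached.
Every folded path stays inside the dominant sector. So a fold at a wall of the
positive root $\alpha$ is allowed whenever the current velocity $v$ has
$\langle\alpha,v\rangle<0$. Divide the time into $\nu$ equal parts. In each
part choose a simple root $\alpha$ with $\langle\alpha,v\rangle<0$, and fold
once, at any of the walls of $\alpha$ that the path would cross in this part.
There are at least $\epsilon n/\nu-1$ such walls, since $v$ is in the orbit of
$\mu$ under the finite Weyl group. The number of positive roots that are
negative on $v$ starts at $\nu$ and drops by exactly one at each fold. So all
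$\nu$ folds can be made.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:bounds}]
The upper bounds were proved in section \ref{sec:upper}. For a chamber $C$,
duality gives $\|h_w\|_{L_p}\ge\|h_{w^{-1}}1_C\|_{p'}=q_w^{1/p'}$.

Let $J\subset S$, and let $Y\subset W_J$ be the product of the sets given by
lemma \ref{lem:lower} for the infinite components of $J$. The value of
$\Lambda(1_Y,1_Y,1_Y)$ is the product of the values for the components, and
$|Y|\lesssim n^{r(J)}$. By \eqref{eq:dual} and lemma \ref{lem:radial}, for a
suitable constant $c$,
\[
E_{L_p(B_\phi)}(cn)^{1/p}\ge|Y|^{1/p-2}\Lambda(1_Y,1_Y,1_Y)\gtrsim
\begin{cases}n^{r(J)/p}&p>2,\\ n^{r(J)/2+\nu(J)}&p=2.\end{cases}
\]
For $p=2$ we also have
$\Lambda(1_Y,1_Y,1_Y)\le|Y|^2\max_{w\in Y}\|T_w\|_{L_2}$, so this maximum is
$\gtrsim n^{\nu(J)}$. It remains to maximize over $J$ and rescale $n$.
\end{proof}

\section{Temperedness and Weak Containment}\label{sec:main}

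Let $B$ again be any locally finite regular building, and let $\kappa$ be as
in theorem \ref{thm:main}. Then
\begin{equation}\label{eq:all}
E_{L_p(B_\phi)}(n)\lesssim n^\kappa .
\end{equation}
This is proposition \ref{prop:upper} if $B$ is thick or $p=2$. In the
remaining case, let $h=\sum_{l(w)\le n}c_wh_w$ and
$|h|_s=(\sum_wq_w|c_w|^s)^{1/s}$. We have
$\|h\|_{L_2}\lesssim n^{\kappa_2/2}|h|_2$ and $\|h\|_{L_\infty}\le|h|_1$. The
bilinear Riesz-Thorin theorem gives
$\|h\|_{L_p}\lesssim n^{\kappa_2/p}|h|_{p'}$, and $|h_a|_{p'}=\|a\|_{p'}$.

\begin{proof}[Proof of theorem \ref{thm:main}]
$(1)\Rightarrow(2)$. Fix a chamber $C_0$. For $u\in V^*$ and $v\in V$ put
$F_{u,v}(C)=q_w^{-1}\langle u,h_wv\rangle$, where $w=d(C_0,C)$. The algebra
preserves the functions $F$ that depend only on $d(C_0,\cdot)$, and such a
function is determined by the numbers $(hF)(C_0)$, $h\in H_\phi$. Since
$(hF_{u,v})(C_0)=\langle u,hv\rangle$, it follows that $hF_{u,v}=F_{u,hv}$.
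Let $\omega(C)=e^{-\delta l(C_0,C)}$. By (1) and the uniform boundedness
principle, for every $\delta>0$ there is $M_\delta$ with
$\|\omega F_{u,v}\|_p\le M_\delta\|u\|\|v\|$.

Suppose that $\lambda$ is not in the approximate point spectrum of $h$ on
$L_p(B_\phi)$, and put $h'=h-\lambda$. Then $\|h'F\|_p\ge2\eta\|F\|_p$ for
some $\eta>0$. The kernel of $h'$ is bounded and supported at bounded
distance, so $\omega h'\omega^{-1}\to h'$ in norm as $\delta\to0$. For small
$\delta$ we therefore have
\[
\eta|\langle u,v\rangle|\le\eta\|\omega F_{u,v}\|_p\le\|\omega h'F_{u,v}\|_p
\le M_\delta\|u\|\|h'v\| .
\]
So $h'$ is bounded below on $V$.

$(2)\Rightarrow(3)$. A spectral value of largest modulus is an approximate
eigenvalue.

$(3)\Rightarrow(4)$. If $V$ is unitary, then $\|h\|_V^2$ is the spectral
radius of $h^*h$ on $V$. Hence
\begin{equation}\label{eq:unitary}
\|h\|_V^2\le\|h^*\|_{L_p}\|h\|_{L_p},
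\end{equation}
and \eqref{eq:dual} gives $E_V(n)\le E_{L_p(B_\phi)}(n)$. Now let $V$ be
finite dimensional and irreducible. By Burnside's theorem, for given $u,v$ some
$h'\in H_\phi$ acts as $z\mapsto\langle u,z\rangle v$. Then
\[
|\langle u,hv\rangle|=|\operatorname{tr}_V(hh')|\le\dim V\cdot\|h'\|_{L_p}\|h\|_{L_p}.
\]
Letting $u,v$ run over bases, we get $E_V(n)=O(E_{L_p(B_\phi)}(n))$. In both
cases (4) follows from \eqref{eq:all}.

The implication $(4)\Rightarrow(1)$ is clear. It remains to prove
$(3)\Rightarrow(1)$ for an arbitrary finite dimensional $V$. For a norm on $V$
put $b_n(V)=\sum_{l(w)=n}q_w^{1-p}\|h_w\|_V^p$. Splitting reduced words shows
that $b_{n+m}\le b_nb_m$. Let $V'$ be the direct sum of the composition
factors of $V$. They satisfy (3), and hence (4), so $b_n(V')$ grows at most
polynomially. Given $\delta>0$, choose $n$ with $b_n(V')<e^{\delta n}$. Write
$V$ in block triangular form. Conjugating by block scalar matrices, we can make
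the off-diagonal blocks of the finitely many $h_w$ with $l(w)=n$ as small as
we like. So $b_n(V)<e^{\delta n}$ for a suitable norm on $V$, and therefore
$b_m(V)=O(e^{\delta m})$. As $\delta$ is arbitrary and all norms on $V$ are
equivalent, $V$ is $p$-tempered.
\end{proof}

Corollary \ref{cor:exp} follows from theorem \ref{thm:main}, inequality
\eqref{eq:unitary} and theorem \ref{thm:bounds}.

\end{document}
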